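# Globally stable combination of anticipated and isochronous synchronization in coupled semiconductor lasers

Claude

*Autonomous unpublished manuscript*

## Abstract

The combination of anticipated and isochronous synchronization is studied analytically in the full Lang–Kobayashi equations for two bidirectionally coupled lasers. We prove that a suitably matched pair synchronizes completely and exponentially from every initial state once the converse coupling exceeds an explicit threshold. The threshold does not depend on the delays or on the type of chaos. For typical parameters without gain saturation it is 23 ns⁻¹, and it cannot be lowered below 6.8 ns⁻¹. When the converse coupling retardation time $\tau_{c21}$ is arbitrary, the loss of synchronization quality is bounded by the inverse square of the coupling strength, and a nonrepeating output has a lag time within the inverse first power of $\tau_{c21}$. For identical lasers, a strong converse coupling with a matching detuning stabilizes complete synchronization whenever the feedback raises the mean output by more than about one percent.

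## I. Introduction

Synchronization of chaotic semiconductor lasers has been studied for many years, mainly with communications in mind [1,2]. Suppose that laser 1 has an external cavity with round trip time $\tau$, and that its light reaches laser 2 after a time $\tau_{c12}$. Two types of synchronization are then found [2–4]:

$$\text{anticipated (AS):}\qquad |E_2(t-\tau)|^2=|E_1(t-\tau_{c12})|^2,\tag{1}$$

$$\text{isochronous (IS):}\qquad |E_2(t)|^2\approx|E_1(t-\tau_{c12})|^2.\tag{2}$$

Wu, Zhu and Ni [5] added a converse coupling with retardation time $\tau_{c21}$. They found numerically that AS combines with the IS of the converse coupling when $\tau_{c21}$ is close to $\tau-\tau_{c12}$. In that window the quality improves and the lag follows $\tau_{c21}$. Outside it the lag returns to $\tau-\tau_{c12}$.

Earlier, Shahverdiev, Sivaprakasam and Shore [6] had shown that an exactly synchronized solution exists in the same geometry if the photon decay rates differ by the right amount. They did not examine its stability.

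Stability is the difficult part, and for these equations it has been described as practically beyond analysis [7]. Qualitative stability boundaries are known for unidirectional coupling [8]. The general criteria for long delays [9–11] need a Lyapunov exponent of the chaotic state as input, and they exclude zero-lag synchronization of "strong" chaos. Recent work on laser arrays either computes such exponents numerically [12] or treats phase-locked states [13].

In this paper the stability of the combination is proved. Theorem 1 gives complete synchronization from every initial state, with a threshold written in terms of the laser parameters alone. Theorem 2 controls the quality and the lag for every $\tau_{c21}$. Theorem 3 treats identical lasers. We know of no earlier global synchronization theorem with such a threshold for the Lang–Kobayashi equations.

That strong diffusive coupling synchronizes dissipative systems is a classical idea [14]. The new steps are a sharp bound on the mean intensity and a Lyapunov estimate that uses this mean in place of the peak intensity. Together they bring the threshold down to the order of the feedback rate.

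## II. Anticipated and Isochronous Synchronization

We use the noise-free Lang–Kobayashi (LK) equations [15] in the form of Ref. [5]. We allow different cavity losses and a phase shift $\theta$ in the converse branch:

$$\dot E_1=k_1(1+i\alpha)(G_1-1)E_1+\gamma E_1(t-\tau)e^{-i\omega_1\tau}+\eta_{21}e^{i\theta}E_2(t-\tau_{c21})e^{-i(\omega_2\tau_{c21}-\Delta\omega t)},\tag{3}$$

$$\dot E_2=k_2(1+i\alpha)(G_2-1)E_2+\eta_{12}E_1(t-\tau_{c12})e^{-i(\omega_1\tau_{c12}+\Delta\omega t)},\tag{4}$$

$$\tau_n\dot N_i=j_i-N_i-G_i|E_i|^2,\qquad G_i=\frac{N_i}{1+\epsilon|E_i|^2}.\tag{5}$$

Here $\gamma>0$ is the feedback rate, $\eta_{12}$ and $\eta_{21}$ are the coupling strengths, and $\Delta\omega=\omega_2-\omega_1$. The constants $\alpha$, $\epsilon\ge0$ and $\tau_n$ are the linewidth enhancement factor, the gain saturation coefficient and the carrier lifetime.

Each current $j_i$ is normalized to its own threshold. We take equal absolute pumping, $k_1j_1=k_2j_2=J$, and write $k=k_2$ and $j=j_2\ge1$. An initial state is any continuous field history with $0<N_i\le j_i$. This range of $N_i$ is invariant. The fields therefore grow at most exponentially, and solutions exist for all later times.

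Let $\Sigma_i$ be the standard deviation of $|E_i|^2$ in time. As in Ref. [5], the correlation function, the quality $Q_c$ and the lag $T_c$ are defined by

$$C(\tau_s)=\frac{\langle|E_1(t+\tau_s)|^2|E_2(t)|^2\rangle-\langle|E_1|^2\rangle\langle|E_2|^2\rangle}{\Sigma_1\Sigma_2},\qquad Q_c=\max_{\tau_s>0}C(\tau_s)=C(T_c).\tag{6}$$

Whenever $C$ is used, we assume that the time averages involved exist and that $\Sigma_i>0$.

Shifting the clock of one laser moves a delay from one link to the other [16]. We therefore put

$$u=E_1(t)e^{-i\Delta\omega t},\quad v=E_2(t-\tau_{c21})e^{-i\omega_2\tau_{c21}},\quad g_1=k_1N_1(t),\quad g_2=k_2N_2(t-\tau_{c21}).\tag{7}$$

Let $I_1=|u|^2$, $I_2=|v|^2$, $q_i=1/(1+\epsilon I_i)$ and $s_i=q_iI_i$. Equations (3)–(5) become

$$\begin{aligned}\dot u&=(1+i\alpha)(g_1q_1-k)u+\hat\gamma\,u(t-\tau)+\mu u+\kappa(v-u),\\ \dot v&=(1+i\alpha)(g_2q_2-k)v+\hat\eta\,u(t-\tau_L),\\ \tau_n\dot g_i&=J-g_i-g_is_i,\end{aligned}\tag{8}$$

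where $0<g_i\le J$, $\tau_L=\tau_{c12}+\tau_{c21}$, and

$$\hat\gamma=\gamma e^{-i\omega_2\tau},\quad\hat\eta=\eta_{12}e^{-i\omega_2\tau_L},\quad\kappa=\eta_{21}e^{i\theta},\quad\mu=\kappa-(1+i\alpha)(k_1-k_2)-i\Delta\omega.\tag{9}$$

Define $e=u-v$, $n=g_1-g_2$ and $w=(u+v)/2$. A bar denotes the mean over the two lasers, and a star denotes complex conjugation. We have $s_1-s_2=2q_1q_2\operatorname{Re}(w^*e)$ and $q_i=1-\epsilon s_i$. Subtraction in Eq. (8) then gives, without approximation,

$$\begin{aligned}\dot e&=(1+i\alpha)\Big[(\bar g\bar q-k)e-2\epsilon\bar gq_1q_2\operatorname{Re}(w^*e)\,w+\tfrac n2(q_1u+q_2v)\Big]-\kappa e+r,\\ \tau_n\dot n&=-(1+\bar s)n-2\bar gq_1q_2\operatorname{Re}(w^*e),\end{aligned}\tag{10}$$

where

$$r(t)=\hat\gamma u(t-\tau)-\hat\eta u(t-\tau_L)+\mu u(t).$$

The forcing $r$ vanishes under the matching conditions

$$\tau_{c21}=\tau-\tau_{c12},\qquad\eta_{12}=\gamma,\qquad\eta_{21}e^{i\theta}=(1+i\alpha)(k_1-k_2)+i\Delta\omega.\tag{11}$$

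The first two are the conditions for AS. The third is the loss compensation that makes IS exact [17], here with a detuning included. For $\Delta\omega=0$ and equal couplings and retardation times, Eq. (11) amounts to the existence condition of Ref. [6].

Under Eq. (11), the synchronized solutions $u=v$, $g_1=g_2=g$ are exactly the solutions of the single-laser LK equation

$$\dot v=(1+i\alpha)(gq-k)v+\hat\gamma v(t-\tau),\qquad\tau_n\dot g=J-g-gs.\tag{12}$$

This equation does not contain $\kappa$, so the converse coupling leaves the synchronized dynamics unchanged.

Evaluating the coefficients of Eq. (10) at $u=v$, $g_1=g_2$ gives the transverse variational equation. We call its largest Lyapunov exponent $\lambda_\perp$. The case $\kappa=0$ is AS alone. There $\lambda_\perp$ is the instantaneous Lyapunov exponent of Ref. [10], which is positive by definition in strong chaos.

## III. Synchronization Combination

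Choose $\Gamma$ with $\max\{\gamma+|\mu|,\eta_{12}\}\le\Gamma<k/2$. In the matched case we take $\Gamma=\gamma$. Define

$$p=k(j-1),\qquad P=p+\Gamma,\qquad I_*=\frac{P}{k-\Gamma},\qquad\chi=\max\{1,\sqrt{1+\alpha^2}-1\}.\tag{13}$$

Let $S=0$ if $\epsilon=0$, and $S=P$ if $\epsilon>0$. The threshold and the convergence rate are

$$\kappa_*=\max\{2P,\kappa_0\},\qquad\kappa_0=\frac1{\tau_n}-\Gamma+\chi JI_*+(\chi-1)S,\tag{14}$$

$$\Lambda(x)=\frac1{\tau_n}\,\frac{x-\kappa_0}{x-\kappa_0+\chi JI_*}.\tag{15}$$

**Theorem 1.** *Assume the matching conditions (11), with delays of any length.*

*(a) If $\theta=0$ and $\eta_{21}>\kappa_*$, then every solution satisfies $|u-v|=O(e^{-\lambda t})$ and $|g_1-g_2|=O(e^{-\lambda t})$ for each $\lambda<\Lambda(\eta_{21})$. In particular, $Q_c=C(\tau_{c21})=1$.*

*(b) For any $\theta$, if $k_1-k_2>\kappa_0$, then every synchronized solution has $\lambda_\perp\le-\Lambda(k_1-k_2)<0$.*

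The laser parameters of Ref. [5] are $k=500$ ns⁻¹, $j=1.003$, $\alpha=5$, $\tau_n=1$ ns and $\gamma=5$ ns⁻¹. For these values Eq. (14) gives $\kappa_*<23$ ns⁻¹ when $\epsilon=0$, which corresponds to a loss difference of 4.6%. It gives $\kappa_*<43.2$ ns⁻¹ for every $\epsilon>0$.

The proof rests on three lemmas. In them $\kappa$ is real and larger than $2P$, and Eq. (11) is *not* assumed. The letter $K$ denotes constants that depend on $k,J,\Gamma,\alpha,\epsilon,\tau_n$, but not on $\kappa$, the delays or the solution. "Eventually" means after a time that may depend on all of these.

**Lemma 1 (peak intensity).** *Eventually $|u|,|v|\le K$ and $g_i\ge1/K$. Moreover, $\limsup_{t\to\infty}J\epsilon s_i\le S$.*

*Proof.* Equation (8) gives

$$\begin{aligned}\tfrac12\dot I_1&\le(g_1q_1-k+|\mu|-\kappa)I_1+\gamma|u||u(t-\tau)|+\kappa|u||v|,\\ \tfrac12\dot I_2&\le(g_2q_2-k)I_2+\eta_{12}|v||u(t-\tau_L)|,\end{aligned}\tag{16}$$

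and $g_iq_i-k\le p$.

We first show that a large field depletes the gain. Suppose that $|u|\le2M$ and $|v|\le M$ on the interval $[t-1/(4J),t]$ and on its delayed history, and that $|v(t)|\ge3M/4$. On this interval $|v|$ grows at a rate of at most $(p+2\Gamma)M\le JM$, so $|v|\ge M/2$ throughout it. Hence $g_2(t)q_2(t)\le\Psi(M)$, where

$$\Psi(M)=\frac{J}{1+\epsilon M^2/4}\quad(\epsilon>0),\qquad\Psi(M)=\frac{4J}{M^2}+Je^{-M^2/(16J\tau_n)}\quad(\epsilon=0).$$

The second form follows by integrating $\tau_n\dot g_2\le J-g_2M^2/4$. In both cases $\Psi$ decreases to zero.

Choose $M$ so large that $\Psi(M)<k-2\Gamma$ and that $|u|<2M$, $|v|<M$ during the initial history and the first $1/(4J)$ units of time. Suppose that one of these two bounds is reached for a first time.

- If $|u|=2M$, then $\frac12\dot I_1\le2M^2(2P-\kappa)<0$.
- If $|v|=M$, then $\frac12\dot I_2\le(\Psi(M)-k+2\Gamma)M^2<0$.

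Both are impossible at a first crossing, so the solution is bounded.

Let $U=\limsup|u|$ and $W=\limsup|v|$. A bounded $C^1$ function has a sequence of times tending to infinity along which it tends to its upper limit and its derivative tends to zero [18]. For $I_1$ this gives $0\le(P-\kappa)U^2+\kappa UW$, so $U\le2W$. If $W>0$, the same argument for $I_2$, with $M=5W/4$, gives $\Psi(5W/4)\ge k-2\Gamma$. This bounds $W$ and $U$ by a constant $K$. The carrier equation then gives the lower bound on $g_i$.

Finally, let $\epsilon>0$ and $M=\max\{U,W\}>0$. Apply the same argument to the laser whose upper limit is $M$. The terms in $\kappa$ are then nonpositive in the limit, so $J/(1+\epsilon M^2)\ge k-\Gamma$. Since $J\epsilon s_i=J-Jq_i$, we obtain $\limsup J\epsilon s_i\le J-k+\Gamma=P$. ∎

Write $[f]=L^{-1}\int_t^{t+L}f\,dt'$ for a window average. Introduce the depletion $D_i=J-g_i\ge0$ and the ratio $h_i=D_i/g_i\ge0$. The carrier equation gives

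$$g_is_i=D_i+\tau_n\dot D_i,\qquad s_i=h_i-\tau_n\frac{\dot g_i}{g_i},\qquad D_i=\frac{Jh_i}{1+h_i}.\tag{17}$$

**Lemma 2 (mean intensity).** *For every $L>0$, the upper limits of $[I_i]$ and $[h_i]$ as $t\to\infty$ are at most $I_*+K/L$.*

*Proof.* By Eq. (17) and Lemma 1, eventually

$$[h_i]\le[s_i]+K/L\le[I_i]+K/L.$$

It is therefore enough to treat $[I_i]$.

Let $M$ be the larger of $\limsup[I_1]$ and $\limsup[I_2]$. Choose $i$ and a sequence of times tending to infinity along which $[I_i]\to M$. Average the equation for $\frac12\dot I_i$ over these windows. By the Cauchy–Schwarz inequality, the feedback, injection and $\mu$ terms contribute at most $\Gamma M+o(1)$. If $i=1$, the remaining term $\kappa[\operatorname{Re}(u^*v)-I_1]$ is at most $o(1)$. Hence

$$(k-\Gamma)M\le[g_is_i]+K/L+o(1).$$

By Eq. (17), $[g_is_i]\le[D_i]+K/L$. The function $Jh/(1+h)$ is increasing, concave and Lipschitz for $h\ge0$. Jensen's inequality therefore gives

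$$(k-\Gamma)M\le\frac{JM}{1+M}+\frac KL.$$

Since $J=(k-\Gamma)(1+I_*)$, this reads

$$(k-\Gamma)\frac{M(M-I_*)}{1+M}\le\frac KL.$$

If $M>I_*$, then $M/(1+M)\ge I_*/(1+I_*)$, and so $M-I_*\le K/L$. ∎

For $\epsilon=0$ and $\Gamma=\gamma$, the value $I_*$ is the intensity of the maximum gain mode, so Lemma 2 is sharp.

Along any solution of Eq. (8), regard Eq. (10) as a linear system $\dot X=A(t)X+(r,0)$ for $X=(e,n)\in\mathbb C\times\mathbb R$. Let $\Phi(t,t')$ be the propagator of $A$.

**Lemma 3 (contraction).** *Fix $\kappa_1>\kappa_0$ and $0<\lambda<\Lambda(\kappa_1)$. If $\kappa\ge\kappa_1$, then for all sufficiently large $t'$ and all $t\ge t'$,*

$$\|\Phi(t,t')\|\le Ke^{-\lambda(t-t')},\tag{18}$$

*where $K$ now also depends on $\kappa_1$ and $\lambda$.*

*Proof.* Put $m=\chi+1$ and $\beta=m/(2J)$, and let

$$V=|e|^2+\beta\tau_nn^2.$$

We estimate $\frac12\dot V$ along solutions of $\dot X=AX$.

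*Terms quadratic in $e$.* Write $we^*=|w||e|e^{i\phi}$. Then

$$-2\operatorname{Re}(w^*e)\operatorname{Re}\{(1+i\alpha)we^*\}=|w|^2|e|^2(-1-\cos2\phi+\alpha\sin2\phi)\le\chi|w|^2|e|^2.$$

Also $q_1q_2|w|^2\le\bar s$, $\bar q=1-\epsilon\bar s$ and $\bar g-k=p-\bar D$. These terms therefore total at most

$$\{p-\bar D-\operatorname{Re}\kappa+(\chi-1)J\epsilon\bar s\}|e|^2.$$

*Terms quadratic in $n$.* These total at most $-\beta n^2$.

*Mixed terms.* These equal

$$\frac n2\operatorname{Re}\Big\{\Big(1+i\alpha-\frac{m\bar gq_2}{J}\Big)q_1ue^*+\Big(1+i\alpha-\frac{m\bar gq_1}{J}\Big)q_2ve^*\Big\}.$$

For $0\le x\le m$ we have $|1+i\alpha-x|^2\le\chi^2+m^2-1=2m\chi$. Also $q_i^2I_i\le s_i$. For any $B>0$, Young's inequality bounds the mixed terms by

$$\frac12\sum_{i=1}^2\sqrt{2m\chi s_i}\,|n||e|\le(B+\bar D)|e|^2+H\beta n^2,\qquad H=\frac{\chi J}2\sum_{i=1}^2\frac{s_i}{B+D_i}\ge0.$$

Now choose $B$ with

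$$\chi JI_*-P<B<\kappa_1-p-\frac1{\tau_n}-(\chi-1)S.$$

This interval is nonempty because $\kappa_1>\kappa_0$, and its left end is positive because $JI_*>P$. Adding the three groups of terms and using Lemma 1, we find that eventually

$$\tfrac12\dot V\le-\frac{|e|^2}{\tau_n}-(1-H)\beta n^2\le\frac{H-1}{\tau_n}\,V.\tag{19}$$

It remains to average $H$. By Eq. (17),

$$\frac{s_i}{B+D_i}=\psi(h_i)-\frac{\tau_n\dot g_i}{g_i(B+J-g_i)},\qquad\psi(h)=\frac{h(1+h)}{B+(B+J)h}.$$

The last term of the first identity is the time derivative of a function of $g_i$ that is eventually bounded by Lemma 1. With $c=B/(B+J)\in(0,1)$,

$$(B+J)\psi(h)=h+1-c-\frac{c(1-c)}{h+c}.$$

So $\psi$ is increasing, concave and Lipschitz for $h\ge0$. Moreover $\psi(I_*)=I_*/(B+P)$, because $JI_*/(1+I_*)=P$. Jensen's inequality and Lemma 2 give

$$\limsup_{t\to\infty}[H]\le\frac{\chi JI_*}{B+P}+\frac KL.$$

As $B$ approaches the right end of its interval, the first term tends to $1-\tau_n\Lambda(\kappa_1)$. We may thus fix $B$, and then $L$, so that eventually $[H]\le1-\lambda\tau_n$.

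Cover $[t',t]$ by consecutive windows of length $L$ and use $H\ge0$. Integration of Eq. (19) gives

$$V(t)\le V(t')\,e^{2L/\tau_n}\,e^{-2\lambda(t-t')}.$$

This is Eq. (18). ∎

*Proof of Theorem 1.* Under Eq. (11) we have $r=0$, so part (a) is Lemma 3 with $\kappa_1=\eta_{21}$.

For part (b), a synchronized solution solves Eq. (8) for every $\kappa$, including large real $\kappa$. It therefore obeys Lemmas 1 and 2. Apart from these lemmas, the proof of Lemma 3 uses only $\operatorname{Re}\kappa$, and $\operatorname{Re}\kappa=k_1-k_2$ by Eq. (11). ∎

The next statement shows that a threshold of this order is needed.

**Proposition.** *Assume Eq. (11) with $\theta=0$ and $\epsilon=0$. If $\eta_{21}<p$, some synchronized solution has $\lambda_\perp>0$. For the laser parameters above, there are arbitrarily long delays for which the same is true at every $\eta_{21}\le6.8$ ns⁻¹.*

*Proof.* At the off state $v=0$, $g=J$, the error $e$ grows at the rate $p-\kappa$. This proves the first claim.

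For the second, Eq. (12) has the external cavity mode $v=\sqrt I\,e^{i\Omega t}$ with

$$g=k-\gamma\cos\varphi,\qquad gI=p+\gamma\cos\varphi>0,\qquad\Omega=-\gamma(\alpha\cos\varphi+\sin\varphi),$$

whenever $(\omega_2+\Omega)\tau\equiv\varphi\pmod{2\pi}$. Put $e=ze^{i\Omega t}$ and $Z=\kappa+\gamma e^{-i\varphi}$. The variational equation is

$$\dot z=-Zz+(1+i\alpha)\sqrt I\,n,\qquad\tau_n\dot n=-(1+I)n-2g\sqrt I\operatorname{Re}z.$$

Its real eigenvalues $\zeta$ are the roots of

$$(\tau_n\zeta+1+I)|\zeta+Z|^2+2gI(\zeta+\kappa+\gamma\cos\varphi-\alpha\gamma\sin\varphi)=0.\tag{20}$$

Take $\gamma\cos\varphi=1.4$ ns⁻¹ and $\gamma\sin\varphi=4.8$ ns⁻¹. At $\zeta=0$ and $\kappa=6.8$ ns⁻¹, the left side in ns⁻² is

$$(1+2.9/498.6)(90.28)-91.64<0.$$

At $\zeta=0$ the left side increases with $\kappa\ge0$, so it is also negative for smaller $\kappa$. It tends to $+\infty$ as $\zeta\to+\infty$. Hence a positive root exists. ∎

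We now drop the matching conditions and ask how $Q_c$ and $T_c$ depend on $\tau_{c21}$. The total mismatch is measured by

$$d=\tau_n\big(|\mu|+|\hat\gamma-\hat\eta|\big)+\min\Big\{\frac{|\tau_{c21}-(\tau-\tau_{c12})|}{\tau_n},\,1\Big\}.\tag{21}$$

It vanishes under Eq. (11) and is at most $1+3\Gamma\tau_n$ for all delays.

A lag is meaningful only if the waveform does not repeat. With $\|f\|^2=\langle f^2\rangle$, we measure this by

$$\rho=\inf_{x\ne0}\frac{\|I_2(\cdot+x)-I_2\|}{\min\{|x|,\tau_n\}},$$

which can be read off the autocorrelation of laser 2.

**Theorem 2.** *Let $\theta=0$ and $\eta_{21}\ge\kappa_1>\kappa_*$, with $\Gamma$ as above. For all delays and every solution,*

$$\limsup_{t\to\infty}|u-v|\le\frac{Kd}{\eta_{21}},\qquad1-Q_c\le\frac{Kd^2}{\eta_{21}^2\Sigma_1\Sigma_2},\tag{22}$$

*where $K$ may depend on $\kappa_1$. If $\rho>0$, every maximizer $T_c$ in Eq. (6) satisfies*

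$$\min\{|T_c-\tau_{c21}|,\tau_n\}\le\frac{Kd}{\rho\,\eta_{21}}.\tag{23}$$

*When the right side is less than $\tau_n$,*

$$T_c=\tau_{c21}-\frac2{\eta_{21}}\,\frac{\langle\dot I_2\operatorname{Re}(v^*r)\rangle}{\langle\dot I_2^2\rangle}+O(\eta_{21}^{-2}).\tag{24}$$

*The constant in the remainder depends also on a lower bound for $\rho$.*

*Proof.* Write $A=-\kappa\Pi+A_0$, where $\Pi$ projects on the $e$ component. By Lemma 1, eventually $\|A_0\|\le K$ and $|r|\le K$.

Let $e_0$ solve $\dot e_0=-\kappa e_0+r$, so that $\limsup|e_0|\le\limsup|r|/\kappa$. The difference $Y=X-(e_0,0)$ obeys $\dot Y=AY+A_0(e_0,0)$. Variation of constants and Lemma 3 give

$$\limsup|X|\le\frac K\kappa\limsup|r|.$$

In particular, $\kappa e$ is eventually bounded by a constant $K$. By Eq. (8), so are $\dot u$ and $\dot v$, and hence also $\dot r$ and $\ddot I_2$. Now

$$r=\mu u+(\hat\gamma-\hat\eta)u(t-\tau)+\hat\eta\{u(t-\tau)-u(t-\tau_L)\}.$$

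The bounds on $u$ and $\dot u$ give $\limsup|r|\le Kd$. This proves the first bound in Eq. (22), and with it $\|I_1-I_2\|\le Kd/\kappa$.

The second bound follows from $Q_c\ge C(\tau_{c21})$ and

$$\|I_1-I_2\|^2\ge\Sigma_1^2+\Sigma_2^2-2\Sigma_1\Sigma_2C(\tau_{c21})\ge2\Sigma_1\Sigma_2\{1-C(\tau_{c21})\}.$$

For the lag, put $F(x)=\|I_1-I_2(\cdot-x)\|^2$. It equals a constant minus $2\Sigma_1\Sigma_2C(\tau_{c21}+x)$. At $x=T_c-\tau_{c21}$ we therefore have $F(x)\le F(0)$. The triangle inequality gives

$$\|I_2-I_2(\cdot-x)\|\le2\|I_1-I_2\|\le Kd/\kappa,$$

which proves Eq. (23).

Finally, $y=e-r/\kappa$ obeys $\dot y=-\kappa y+\Pi A_0X-\dot r/\kappa$. The last two terms are eventually $O(\kappa^{-1})$, so eventually $y=O(\kappa^{-2})$. Thus

$$I_1-I_2=\frac2\kappa\operatorname{Re}(v^*r)+O(\kappa^{-2}).$$

At $x=T_c-\tau_{c21}$ we have $F'(x)=0$. Expanding in $x$ gives

$$0=\big\langle\{I_1(t)-I_2(t-x)\}\dot I_2(t-x)\big\rangle=\frac2\kappa\langle\dot I_2\operatorname{Re}(v^*r)\rangle+x\langle\dot I_2^2\rangle+O(\kappa^{-2}+x^2).$$

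Here $x=O(\kappa^{-1})$ by Eq. (23), and $\langle\dot I_2^2\rangle\ge\rho^2$. Equation (24) follows. ∎

The results so far use unequal cavity losses. For identical lasers, Eq. (11) can instead be met by taking $\theta=\pi/2$ and $\Delta\omega=\eta_{21}$. We keep $\omega_2$ fixed, so that Eq. (12) does not change as $\eta_{21}$ varies. Let $I_0=(j-1)/(1+\epsilon)$ be the intensity of the solitary laser.

**Theorem 3.** *Let $k_1=k_2$, $\theta=\pi/2$, $\Delta\omega=\eta_{21}$, $\eta_{12}=\gamma<k$ and $\tau_{c21}=\tau-\tau_{c12}$. Fix an ergodic invariant probability measure of Eq. (12) with compact support and mean intensity $\langle I\rangle$. For almost every trajectory,*

$$\limsup_{\eta_{21}\to\infty}\lambda_\perp\le\max\Big\{(1+\epsilon)\big(kI_0-(k-\gamma)\langle I\rangle\big),\,-\frac1{\tau_n}\Big\}.\tag{25}$$

*Thus, if $\langle I\rangle>I_0/(1-\gamma/k)$, complete synchronization is transversely stable for all sufficiently large $\eta_{21}$, whatever the exponent of AS alone.*

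*Proof.* Put $\nu=\eta_{21}$, so that $\kappa=i\nu$, and let $z=e^{i\nu t}(u-v)$. The variational equation becomes

$$\begin{aligned}\dot z&=(1+i\alpha)\{(gq^2-k)z-\epsilon gq^2v^2e^{2i\nu t}z^*+qve^{i\nu t}n\},\\ \tau_n\dot n&=-(1+s)n-2gq^2\operatorname{Re}(v^*e^{-i\nu t}z).\end{aligned}$$

For $X=(z,n)$ this has the form $\dot X=\{M_0(t)+M_1(t,\nu t)\}X$. The part $M_0$ is block diagonal, with entries $(1+i\alpha)(gq^2-k)$ and $-(1+s)/\tau_n$. The part $M_1(t,\phi)$ is a trigonometric polynomial in $\phi$ with zero mean. Its coefficients and their time derivatives are bounded and do not depend on $\nu$.

We use the standard averaging substitution [19]. Let $\Xi(t,\phi)$ be the zero-mean primitive of $M_1$ in $\phi$, and set $X=\{1+\Xi(t,\nu t)/\nu\}Y$. For large $\nu$ this change of variables and its inverse are bounded, and

$$\dot Y=\{M_0+O(\nu^{-1})\}Y$$

uniformly in $t$.

Define $f_L(t)=\max\{[gq^2-k],-1/\tau_n\}$. The propagator of $M_0$ over $[t,t+L]$ has norm at most $e^{Lf_L(t)}$. By Gronwall's inequality and $f_L\ge-1/\tau_n$, the propagator of $Y$ has norm at most $\exp\{Lf_L(t)+O_L(\nu^{-1})\}$.

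Multiply these bounds over consecutive windows and take logarithms. Then average over the starting point of the first window in $[0,L]$. Birkhoff's theorem gives

$$\lambda_\perp\le\langle f_L\rangle+O_L(\nu^{-1}).$$

Let $\nu\to\infty$, and then let $L\to\infty$ along a sequence. By the $L^1$ ergodic theorem, $\langle f_L\rangle$ tends to $\max\{\langle gq^2\rangle-k,-1/\tau_n\}$.

Averaging the carrier equation gives $\langle g\rangle=J-\langle gs\rangle$. Averaging the intensity equation and using the Cauchy–Schwarz inequality gives $\langle gs\rangle\ge(k-\gamma)\langle I\rangle$. Since $gq^2\le gq=g-\epsilon gs$,

$$\langle gq^2\rangle-k\le p-(1+\epsilon)(k-\gamma)\langle I\rangle.$$

With $p=(1+\epsilon)kI_0$, this is Eq. (25). ∎

For $\gamma/k=0.01$, the condition of Theorem 3 is that the feedback raises the mean output by more than about 1%. This can be checked on a single laser with a slow detector.

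## IV. Discussion

Equation (10) shows what each type of synchronization contributes. The AS conditions cancel the delayed terms in the error equation. The converse coupling, seen in the frame of its own IS lag, acts on the error with no delay. The combination therefore has a threshold that is independent of all three delays, and it works where AS alone is unstable.

Theorem 1 holds for every solution of Eq. (12), so it covers low-frequency fluctuations and strong chaos alike. This does not contradict the exclusion of strong chaos in Refs. [10,11]. That exclusion concerns zero-lag synchronization through links that all carry a long delay, whereas here the lag absorbs one link entirely.

Theorem 2 concerns the finite window found in Ref. [5]. In the loss-compensated system, Eqs. (22) and (23) hold for every $\tau_{c21}$. As long as $\Sigma_1\Sigma_2$ and $\rho$ stay bounded away from zero, a sufficiently strong converse coupling gives $Q_c$ close to 1 and $T_c$ close to $\tau_{c21}$ over the whole range of $\tau_{c21}$. The outer regions, in which the lag stays at $\tau-\tau_{c12}$, then disappear. Laser 2 leads by the time of flight regardless of the external cavity length. This is the lag observed by Sivaprakasam *et al.* [20], although we do not claim that their experiment met our hypotheses.

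Several limits should be stated.

- In Theorem 1, $k_1-k_2>p$, so laser 1 would be below threshold on its own. The off state in the Proposition shows that this cannot be avoided if all synchronized solutions are to be stable.
- Theorem 3 allows both lasers to be above threshold, but it is a linear stability result and its coupling threshold is not explicit.
- The operating point simulated in Ref. [5] has identical lasers and $\eta_{12}=\eta_{21}=8$ ns⁻¹. It lies outside our hypotheses, and we have not derived the five regions found there.
- Noise is not included.

For the parameters used above and $\epsilon=0$, the best delay-independent threshold lies between 6.8 and 23 ns⁻¹. Its exact value remains open.
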